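\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\title{Defining $\Z$ using one Pell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur, Rubin and Shlapentokh showed that one formula of shape
$\forall\forall\exists\ldots\exists$ defines $\Z$ in the ring of integers $\oo_K$ of every
non-big algebraic extension $K$ of $\Q$. We give a short proof of their theorem with a
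simpler formula. For every such $K$, with all variables ranging over $\oo_K$,
$$
\{x : \forall a\;\exists y\;\exists z\;\; (1+ay)^2-a(a+2)(x+az)^2=1\}=\Z.
$$
In particular, one universal quantifier is enough. Apart from basic properties of norms
and traces, the proof of this equality needs only Dirichlet's unit theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about defining $\Z$ in many rings of algebraic integers by one and the same
formula. Throughout, $K\subset\mathbb{C}$ is an algebraic extension of $\Q$, of finite or
infinite degree, with ring of integers $\oo_K$.

\begin{question}
How simple can a formula be if it is to define $\Z$ in $\oo_K$ for all number fields $K$
at once? For which fields of infinite degree will it still work?
\end{question}

We show that a single equation with three quantified variables works for all the fields
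covered by the main theorem of B. Mazur, K. Rubin and A. Shlapentokh in \cite{MRS}.

\subsection{Uniform definitions}
Consider a formula $\varphi(x)$ made of a string of quantifiers followed by one polynomial
equation with coefficients in $\Z$. As in \cite{MRS}, we say that $\varphi$ defines $\Z$
\emph{uniformly} over the rings of integers of a class of fields if, for each $K$ in the
class, the elements satisfying $\varphi$ in $\oo_K$ are exactly the rational integers.

\subsection{Some history}
J. Robinson defined $\Z$ in the ring of integers of each number field \cite{Rob59}, and
later found a more complicated formula that does not depend on the field \cite{Rob62}.
Mazur, Rubin and Shlapentokh \cite[Theorem 4.8]{MRS} gave a uniform definition of shape
$\forall\forall\exists\ldots\exists$ for number fields and for all the non-big fields
defined below. With only one universal quantifier, they obtained uniformity over number
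fields of bounded degree \cite[end of \S4]{MRS}.

More recently, C. Springer \cite{Sp} defined $\Z$ in the ring of integers of the maximal
abelian extension of $\Q$, which is big, and Mazur, Rubin and Shlapentokh \cite{MRSab}
treated all abelian extensions of $\Q$. Both papers quote the theorem on non-big fields.
We know of no earlier proof of it other than the original one.

\subsection{Non-big fields}

\begin{definition}[see \cite{MRS}]
The field $K$ is \emph{big} if each positive integer divides the degree of some number
field contained in $K$.
\end{definition}

Number fields are not big, and neither is the field of constructible numbers. In
\S\ref{sec:main} we prove the following.

\begin{mainthm}
The formula
$$
\forall a\;\exists y\;\exists z\quad (1+ay)^2-a(a+2)(x+az)^2=1
$$
defines $\Z$ uniformly over the rings of integers of all non-big fields. Consequently each
of these rings has an undecidable first-order theory, by a reduction that does not depend
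on the field.
\end{mainthm}

Adding a dummy universal quantifier gives \cite[Theorem 4.8]{MRS} exactly as stated there.

\subsection{Using the Pell equation}
The proof in \cite{MRS} starts from the ring
$$
R_K=\{x\in\oo_K : \forall\e\in\oo_K^\times\;\exists\delta\in\oo_K^\times\;\;
\delta-1\equiv(\e-1)x \pmod{(\e-1)^2}\}
$$
and has two stages. The first compares the rank of a unit group with the dimension of an
$\mathbb{F}_p$-vector space, for a prime $p$ that divides $[K:\Q]$ only to finite order.
It shows that $R_K$ is either $\Z$ or an imaginary quadratic order
\cite[Lemmas 3.7 and 3.10, Theorem 3.11]{MRS}. Such orders do occur. The second stage
therefore attaches to the formula another definition of $\Z$, designed for imaginary
quadratic fields \cite[Lemma 4.1]{MRS}. That definition, modeled on \cite{Den75}, has
eight auxiliary unknowns which must in turn be confined to $R_K$. Its correctness rests on
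the structure of units in CM-fields and on \cite[Corollary 11.12]{MRSex}.

We keep three ideas from \cite{MRS}: to record $x$ as the first-order term of a unit close
to $1$; to obtain products by applying the defining condition twice
\cite[Proposition 2.3]{MRS}; and to bring in degrees by taking norms
\cite[Lemma 2.8]{MRS}. We make two changes.

\begin{enumerate}
\item We quantify over the parameter $a$ of a Pell equation instead of over units. Every
$a$ is allowed, so no quantifier is spent on recognizing units. Moreover, the equation
reaches units in quadratic extensions of $\Q(x)$. Imaginary quadratic $x$ is then no longer
a special case, and the second stage disappears.
\item We replace the rank comparison by a trace computation. The norm of a unit to an
imaginary quadratic field has absolute value $1$, and this forces certain traces to be
highly divisible. From a single $x\notin\Z$ satisfying the formula we read off subfields of
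$K$ of degree divisible by any given integer, without choosing a prime or tracking
valuations.
\end{enumerate}

The congruence in Lemma \ref{le:integers} is classical. It goes back to J. Robinson
\cite{Rob52} (see also \cite{Dav}), and J. Denef \cite{Den80} used the same family of Pell
equations over rings of algebraic integers. The two lemmas of \S\ref{sec:units} are also
standard in substance. All four lemmas are proved below, and the proof of the theorem
uses no result of \cite{MRS}.

\section{A family of Pell equations}

For algebraic integers, $\alpha\equiv\beta\pmod{\gamma}$ means that $\alpha-\beta$ is
$\gamma$ times an algebraic integer. This agrees with congruence in the ring of integers
of any field containing $\alpha,\beta,\gamma$.

\begin{definition}
Let $S_K$ be the set of $x\in\oo_K$ such that for every $a\in\oo_K$ there are
$u,v\in\oo_K$ with
\begin{equation}
\label{eq:pell}
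u^2-a(a+2)v^2=1,\qquad u\equiv1\pmod a,\qquad v\equiv x\pmod a.
\end{equation}
We call such a pair $(u,v)$ a \emph{witness for $x$ at $a$}.
\end{definition}

Writing $u=1+ay$ and $v=x+az$, we see that $S_K$ is the set defined by the formula of
Theorem \ref{thm:main}.

\begin{lemma}
\label{le:integers}
We have $\Z\subset S_K$.
\end{lemma}

\begin{proof}
Let $a\in\oo_K$ and $n\ge0$. In the ring $\oo_K[T]/(T^2-a(a+2))$, which is free over
$\oo_K$ with basis $1,T$, write $(1+a+T)^n=u+vT$. Multiplying by the conjugate under
$T\mapsto-T$ gives
$$
u^2-a(a+2)v^2=\bigl((1+a)^2-a(a+2)\bigr)^n=1.
$$
Modulo $a$ we have $T^2\equiv0$, so $u+vT\equiv(1+T)^n\equiv1+nT$. Hence $(u,\pm v)$ is a
witness for $\pm n$ at $a$.
\end{proof}

\begin{lemma}
\label{le:products}
If $x,x'\in S_K$, then $xx'\in S_K$.
\end{lemma}

\begin{proof}
Given $a\in\oo_K$, let $(u,v)$ be a witness for $x$ at $a$, and let $(u',v')$ be a witness
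for $x'$ at $a':=u-1$. Then $a$ divides $a'$, and
$$
a'(a'+2)=u^2-1=a(a+2)v^2.
$$
Hence $(u',vv')$ is a witness for $xx'$ at $a$.
\end{proof}

\section{Units over an imaginary quadratic field}
\label{sec:units}

In this section $k$ is an imaginary quadratic field. The first lemma will supply the
parameter $a$, and the second will constrain the witnesses.

\begin{lemma}
\label{le:unit}
Let $F\ne\Q$ be a number field not containing $k$, and let $E:=Fk$. For every positive
integer $m$ there is a unit $\e\ne1$ of $\oo_E$ such that $\e\equiv1\pmod m$ and
$\e+\e^{-1}\in F$.
\end{lemma}

\begin{proof}
The field $E$ is totally imaginary of degree $2[F:\Q]$, so by Dirichlet's theorem its unit
group has rank $[F:\Q]-1\ge1$. Let $\eta$ be a unit of infinite order, and let $\sigma$ be
the nontrivial automorphism of $E/F$. The units $\eta\,\sigma(\eta)$ and
$\eta/\sigma(\eta)$ have product $\eta^2$, so one of them has infinite order. Since
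$\oo_E/m\oo_E$ is finite, some positive power $\e$ of that unit is congruent to $1$ modulo
$m$. Then $\e\ne1$ and $\sigma(\e)=\e^{\pm1}$, so $\sigma$ fixes $\e+\e^{-1}$.
\end{proof}

\begin{lemma}
\label{le:trace}
Let $L/k$ be a finite extension, $m\ge3$ an integer, and $\beta\in\oo_L$. If $1+m\beta$ is
a unit, then $\Tr_{L/k}(\beta)\equiv0\pmod m$.
\end{lemma}

\begin{proof}
Expanding the product of the conjugates of $1+m\beta$ over $k$ gives
$$
N_{L/k}(1+m\beta)=1+mt,\qquad\text{where $t\in\oo_k$ and }
t\equiv\Tr_{L/k}(\beta)\pmod m.
$$
This norm is a unit of $\oo_k$, so it has absolute value $1$, and therefore
$|t|\le2/m<1$. Since $|t|^2=N_{k/\Q}(t)$ is an integer, $t=0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\begin{theorem}
\label{thm:main}
The formula
$$
\forall a\;\exists y\;\exists z\quad (1+ay)^2-a(a+2)(x+az)^2=1
$$
defines $\Z$ uniformly over the rings of integers of all non-big fields. Consequently each
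of these rings has an undecidable first-order theory, by a reduction that does not depend
on the field.
\end{theorem}

\begin{proof}
By Lemma \ref{le:integers} we have $\Z\subset S_K$ for every $K$. Suppose that there is an
$x\in S_K\setminus\Z$. We will show that $K$ is big by finding, for any given $n\ge2$, a
number field in $K$ whose degree is divisible by $n$.

Since $x$ is an algebraic integer, $F:=\Q(x)$ is not $\Q$. Fix an imaginary quadratic
field $k$ that is not among the finitely many subfields of $F$, and put $E:=Fk=k(x)$ and
$r:=[E:k]$. Let $e_0,\dots,e_{r-1}$ be the basis of $E/k$ dual to $1,x,\dots,x^{r-1}$ under
the trace form. Fix a positive integer $c$ such that every $ce_j$ lies in $\oo_E$.

\smallskip\noindent\emph{Step 1: the parameter.}
Take $\e$ from Lemma \ref{le:unit} with $m=2cn$. Let $q$ be the greatest common divisor of
the coordinates of the nonzero element $(\e-1)/2$ in a $\Z$-basis of $\oo_E$. Then
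$$
\e=1+2qw,\qquad cn\mid q,
$$
where the coordinates of $w\in\oo_E$ have greatest common divisor $1$. Put
$$
a:=\frac{\e+\e^{-1}}{2}-1=2q^2w^2\e^{-1},\qquad
s:=\frac{\e-\e^{-1}}{2}=2qw-a.
$$
These formulas show that $a\in F\cap\oo_E\subset\oo_K$, that $s\in\oo_E$, and that
\begin{equation}
\label{eq:as}
s^2=a(a+2),\qquad a\equiv0\pmod{2q^2},\qquad s\equiv2qw\pmod{2q^2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the witnesses.}
By Lemmas \ref{le:integers} and \ref{le:products}, for $0\le j<r$ there is a witness
$(u_j,v_j)$ for $x^j$ at $a$. Let $F_1\subset K$ be the number field generated over $F$ by
all the $u_j$ and $v_j$. Put $L:=F_1k$ and $d:=[L:E]$. By \eqref{eq:pell} and
\eqref{eq:as}, $u_j+v_js$ is a unit of $\oo_L$ with inverse $u_j-v_js$, and
$$
u_j+v_js\equiv1+2q\,x^jw\pmod{2q^2}.
$$
So this unit equals $1+2q\beta_j$ for some $\beta_j\in\oo_L$ with
$\beta_j\equiv x^jw\pmod q$. Lemma \ref{le:trace} with $m=2q\ge4$ now gives
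\begin{equation}
\label{eq:tr}
d\,\Tr_{E/k}(x^jw)=\Tr_{L/k}(x^jw)\equiv\Tr_{L/k}(\beta_j)\equiv0\pmod q.
\end{equation}

\smallskip\noindent\emph{Step 3: the degree.}
Expanding $w$ in the dual basis and using \eqref{eq:tr}, we get
$$
cd\,w=\sum_{j=0}^{r-1}d\,\Tr_{E/k}(x^jw)\cdot ce_j\;\in\;q\oo_E.
$$
The coordinates of $w$ have no common factor, so $q\mid cd$. As $cn\mid q$, it follows
that $n\mid d$. Finally, $[L:F]=2d$ and $[L:F_1]\le2$, so $[F_1:F]$ is $d$ or $2d$. Thus
$n$ divides $[F_1:\Q]$, as required.

\smallskip
We have shown that $S_K=\Z$ whenever $K$ is not big. Given a sentence in the language of
rings, restrict each of its quantifiers to the set defined by our formula. For every
non-big $K$, the new sentence holds in $\oo_K$ if and only if the original one holds in
$\Z$. Since the first-order theory of $\Z$ is undecidable (G\"odel, Church and Rosser; see
\cite{Ros}), so is that of $\oo_K$.
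\end{proof}

\begin{remark}
The remaining universal quantifier cannot be removed. By \cite[Corollary 5.4]{MRS}, no
existential formula defines $\Z$ uniformly even over the rings of integers of number
fields.
\end{remark}

\end{document}
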